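\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\TV}{\operatorname{TV}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}

\title{A Short Proof of the Changepoint Detection Threshold\\
in Preferential Attachment Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether the final snapshot of a preferential attachment network on $n$
vertices reveals a change in the attachment rule made $\Delta$ steps before the
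end. Bet et al.~\cite{BBCH} conjectured, and Du, Gong and Xu~\cite{DGX} proved,
that every test is asymptotically powerless when $\Delta=o(\sqrt n)$. We give a
short, self-contained proof of this theorem for all admissible parameters, with
the explicit bound $O(\Delta/\sqrt n)$ on the total variation distance. We
generate the network from a random acyclic digraph with independently colored
arcs, and reveal the digraph. The likelihood ratio for a change at the last step
is then a weighted average of conditionally independent bounded variables, and
its variance is controlled by counting paths.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns the limits of changepoint detection in a growing network
whose history is not observed. In the preferential attachment model~\cite{BA},
vertices arrive one by one, and each sends $m$ edges to older vertices. An older
vertex is chosen with probability proportional to its degree plus a shift. Under
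the null hypothesis the shift is always $\delta$. Under the alternative it is
$\delta'$ for the last $\Delta$ of the $n$ arrivals. The statistician sees the
final graph $G_n$, but not the order in which its vertices arrived.

Bet, Bogerd, Castro and van der Hofstad~\cite{BBCH} posed this problem and showed
that counting vertices of degree $m$ detects the change when $\Delta\gg\sqrt n$.
They predicted that no statistic does substantially better.

\begin{conjecture}[{\cite[Conjecture 3.2]{BBCH}}]
Let $\Delta=cn^\gamma$ with $c>0$ and $\gamma<1/2$. Then no sequence of tests
based on $G_n$ asymptotically outperforms a random guess.
\end{conjecture}

Kaddouri, Naulet and Gassiat~\cite{KNG} ruled out tests with vanishing errors
when $\delta>0$ and $\Delta=o(n^{1/3})$, and when $\delta=0$ up to a logarithmic
loss. Du, Gong and Xu~\cite{DGX} then proved the conjecture in the whole range
$\Delta=o(\sqrt n)$. They reduce to a change at the last step, reveal the early
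history, and bound the variance of the likelihood ratio. The last step is the
bulk of their proof. It requires a formula for the likelihood ratio in terms of
the connected components of the late vertices, the Efron--Stein inequality, an
analysis of how one resampled edge propagates through the graph, and domination
of the components by a subcritical branching process.

We keep their reduction and replace all four of these ingredients. Our
observation is that one can safely reveal more than the graph, namely
\emph{how} each edge found its endpoint. The terms of the likelihood ratio then
become conditionally independent. What remains is an elementary injection and a
first moment computation. We also recover the two further conclusions
of~\cite{DGX}: detection stays impossible when the early history is known, and
the changepoint cannot be located to within $o(\sqrt n)$.

\subsection{Further related work}

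Changepoints that occur earlier in the growth of a preferential attachment tree
are studied in~\cite{BJN,BBC}. The device of revealing some of the arrival times
was brought to the present problem in~\cite{KNG}. The interpolation in
Section~\ref{sec:proof}, and the choice to reveal the history up to a time $M$,
are taken from~\cite{DGX}.

The tools of Section~\ref{sec:chi} also have precedents. Generating affine
preferential attachment by copying the endpoint of an earlier edge is
classical~\cite{Kumar,KR}. For trees, it relates the model to a uniform recursive
tree with independent coin flips; see for example~\cite{ELMR}. A version of
copying appears in~\cite{DGX}, where it supplies the independent inputs for the
Efron--Stein inequality but stays hidden from the observer. That all feasible
arrival orders are equally likely is a standard fact in network
archaeology~\cite{LMS,CX}, and is used in~\cite{KNG,DGX}. Finally,
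Lemma~\ref{lem:last} is a one-step form of the Bj\"orner--Wachs inequality for
linear extensions~\cite[Theorem 6.3]{BW}, which follows from it by induction; see
also~\cite{HP,CPP}. We claim no novelty for that lemma and include a proof. Our
contribution is the conditioning that makes these tools sufficient.

\subsection{Notation and organization}

We write $[k]=\{1,\dots,k\}$ and $\TV$ for total variation distance. We use the
data-processing inequality: applying the same Markov kernel to two laws cannot
increase their total variation distance.

Section~\ref{sec:setup} states the results and Section~\ref{sec:overview}
explains the idea. Section~\ref{sec:proof} reduces the main theorem to a change
at the last step, which is treated in Section~\ref{sec:chi}. These two sections
contain the entire proof. Section~\ref{sec:discussion} has closing remarks.

\section{Problem setup and main results}\label{sec:setup}

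The model is that of~\cite{DGX}.

\begin{definition}[Preferential attachment model]\label{def:model}
Fix $m\ge1$, shifts $\delta_t>-m$, and a set $V_n$ of $n$ labels. Let
$\pi=(v_1,\dots,v_n)$ be a uniformly random ordering of $V_n$, and put
$V_t=\{v_1,\dots,v_t\}$. The multigraph $G_2$ has $m$ parallel edges between
$v_1$ and $v_2$. For $3\le t\le n$, we obtain $G_t$ from $G_{t-1}$ by joining
$v_t$ successively to $v_{t,1},\dots,v_{t,m}\in V_{t-1}$. Given the past,
$v_{t,i}$ equals $u\in V_{t-1}$ with probability proportional to
$\deg(u)+\delta_t$, where the degree counts all edges placed so far. The history
$\overline G_M$ records $G_2$ and every intermediate graph up to $G_M$.
\end{definition}

\begin{definition}[Detection problem]
Fix $\delta,\delta'>-m$. For $2\le\tau\le n$, let $\QQ_{n,\tau}$ be the law of
$G_n$ when $\delta_t=\delta$ for $t\le\tau$ and $\delta_t=\delta'$ for $t>\tau$.
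Let $\QQ^M_{n,\tau}$ be the corresponding law of $(\overline G_M,G_n)$. The task
is to test
\[
\mathcal H_0:\ G_n\sim\QQ_{n,n}\qquad\text{against}\qquad
\mathcal H_1:\ G_n\sim\QQ_{n,\tau_n}.
\]
\end{definition}

Throughout the paper we set
\[
a=m+\delta>0,\qquad a'=m+\delta'>0,\qquad
B=\max\Big\{\frac a{a'},\frac{a'}a\Big\}^{m},\qquad C=B\sqrt{e^m+2m}.
\]

\begin{theorem}\label{thm:main}
If $n-\tau_n=o(\sqrt n)$, then $\TV(\QQ_{n,n},\QQ_{n,\tau_n})\to0$. In fact, for
$n\ge6$ and $2\le\tau\le n$,
\begin{equation}\label{eq:main}
\TV(\QQ_{n,n},\QQ_{n,\tau})\le 2C\,\frac{n-\tau}{\sqrt n}.
\end{equation}
Moreover, whenever $\max\{3,n/2\}\le M\le\tau<n$,
\begin{equation}\label{eq:history}
\TV(\QQ^M_{n,n},\QQ^M_{n,\tau})\le C\,\frac{n-\tau}{\sqrt{n-M}}.
\end{equation}
\end{theorem}

The first assertion is the main theorem of~\cite{DGX}. It says that the two error
probabilities of any test add up to at least $1-o(1)$. By~\eqref{eq:history}, the
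same holds when $\overline G_M$ is also observed, provided that $M\ge n/2$ and
$n-M\gg(n-\tau_n)^2$. The localization bound of~\cite{DGX} follows by their
packing argument, which we recall.

\begin{theorem}\label{thm:local}
Let $\varepsilon\in(0,1)$ and $0\le r_n=o(\sqrt n)$. For all estimators
$\widehat\tau_n=\widehat\tau_n(G_n)$,
\[
\min_{\varepsilon n\le\tau\le n}\QQ_{n,\tau}\big[\,|\widehat\tau_n-\tau|\le r_n\big]
\longrightarrow0.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:local} assuming Theorem~\ref{thm:main}]
Fix $k\ge1$ and let $d=\lfloor2r_n\rfloor+1$. For large $n$, the times $n-jd$ with
$0\le j<k$ lie in $[\varepsilon n,n]$. The events
$E_j=\{|\widehat\tau_n-(n-jd)|\le r_n\}$ are disjoint, so
$\QQ_{n,n}[E_j]\le1/k$ for some $j$. For this $j$, \eqref{eq:main} gives
$\QQ_{n,n-jd}[E_j]\le1/k+2Ckd/\sqrt n$. Let $n\to\infty$ and then $k\to\infty$.
\end{proof}

\section{Overview of proof ideas for Theorem~\ref{thm:main}}\label{sec:overview}

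This section is only a guide. It takes $m=1$ and ignores the special role of
$v_1$ and $v_2$.

\paragraph{Step 1: Change only the last step.}
Moving the changepoint one step at a time, it is enough to show that a change at
the last step costs $O(1/\sqrt n)$ in total variation.

\paragraph{Step 2: Separate the order from the parameter.}
Let each new vertex point to a uniformly chosen older vertex $u$ and toss a coin.
With probability $a/(a+1)$ it attaches to $u$, and otherwise to the parent of
$u$. This is preferential attachment. The pointers constrain the arrival order
but do not depend on the shift. The coins depend on the shift but, under
$\mathcal H_0$, say nothing about the order. We reveal both.

\paragraph{Step 3: Hide one biased coin.}
The observer now sees independent coins, of which only that of $v_n$ may have the
wrong bias. Let $p_v$ be the probability that $v$ arrived last, given the
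pointers. The likelihood ratio is $\sum_vp_vX_v$, with $X_v$ a bounded function
of the coin of $v$. By independence, its conditional variance is
$O(\sum_vp_v^2)$.

\paragraph{Step 4: Count paths.}
We have $\EE\sum_vp_v^2=\EE\,p_{v_n}$. If only the order of the last $N$ vertices
is unknown, then $p_v$ is at most $1/N$ times the number of those vertices that
can be reached from $v$ along pointers. For $v=v_n$ and $N\le n/2$, this number
has bounded mean.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We deduce the theorem from the following bound, proved in Section~\ref{sec:chi}.

\begin{proposition}\label{prop:step}
If $\max\{3,n/2\}\le M<n$, then
$\displaystyle\TV(\QQ^M_{n,n},\QQ^M_{n,n-1})\le\frac{C}{2\sqrt{n-M}}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\tau<t\le n$, and compare the changepoints $t$ and $t-1$. Both use the shift
$\delta'$ after time $t$, so the same kernel leads from $(\overline G_M,G_t)$ to
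$(\overline G_M,G_n)$. Under both, $V_t$ is a uniform $t$-subset of $V_n$, and
given $V_t$ the process up to time $t$ is the model of size $t$. Data processing
and Proposition~\ref{prop:step}, with $t$ in place of $n$, give
\[
\TV(\QQ^M_{n,t},\QQ^M_{n,t-1})\le\TV(\QQ^M_{t,t},\QQ^M_{t,t-1})
\le\frac{C}{2\sqrt{t-M}}\le C\big(\sqrt{t-M}-\sqrt{t-1-M}\big).
\]
Summing over $t$ yields $C(\sqrt{n-M}-\sqrt{\tau-M})\le C(n-\tau)/\sqrt{n-M}$,
which proves~\eqref{eq:history}. For~\eqref{eq:main}, take $M=\lceil n/2\rceil$,
so that $n-M\ge n/4$, and discard $\overline G_M$. The remaining cases are
trivial: if $\tau=n$ the laws agree, and if $\tau<M$ the right side
of~\eqref{eq:main} exceeds $1$.
\end{proof}

\section{Bounding the $\chi^2$-divergence}\label{sec:chi}

We now prove Proposition~\ref{prop:step}. Put $W=V_n\setminus V_M$ and
$N=|W|=n-M$, so that $N\le M$ and $N\le n-3$.

\paragraph{Pointers.}
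Give each vertex $v$ a \emph{slot} $(v,0)$, whose \emph{destination} is $v$. For
$t\ge3$ and $i\in[m]$, give $v_t$ a further slot $(v_t,i)$, whose destination is
$v_{t,i}$. Given $\pi$, choose \emph{pointers} $\xi(v_t,i)$, for $t\ge3$ and
$i\in[m]$, independently and proportionally to the following weights:
\begin{itemize}
\item weight $a_t=m+\delta_t$ on each slot $(v_s,0)$ with $s<t$;
\item weight $1$ on each slot $(v_s,j)$ with $3\le s<t$ and $j\in[m]$;
\item weight $1$ on each slot $(v_t,j)$ with $1\le j<i$.
\end{itemize}
The total weight is $Z_{t,i}(a_t)$, where
\[
Z_{t,i}(x)=(x+m)(t-3)+2x+i-1 .
\]
Recursively define $v_{t,i}$ to be the destination of $\xi(v_t,i)$. Every
$u\in V_{t-1}$ starts with degree $m$, and each edge it has received since then
provides one slot of weight $1$ with destination $u$. The available slots with
destination $u$ therefore have total weight $a_t+\deg(u)-m=\deg(u)+\delta_t$.
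Hence this construction generates the model of Definition~\ref{def:model}.

The endpoint of any edge is found by following pointers until a slot $(u,0)$ is
reached. So $(\overline G_M,G_n)$ is a function of
\[
Y=(v_1,\dots,v_M;\,\xi),
\]
and it suffices to compare the two laws of $Y$. Here $\xi$ is indexed by vertex
labels, not by arrival times. From now on, $\PP$, $\EE$ and $\Var$ refer to the
null model $a_t\equiv a$.

If $\xi(v,i)=(u,j)$, we say that $v$ \emph{points to} $u$ and that the pointer
has \emph{color} $j$. The pointer is \emph{regular} if $u\notin\{v_1,v_2,v\}$.
The \emph{skeleton} $H$ is obtained from $Y$ by erasing the colors of the regular
pointers. Call an ordering of $W$ \emph{admissible} if each vertex comes after
all the other vertices of $W$ to which it points. This notion depends only on
$H$.

\begin{lemma}\label{lem:indep}
Given $H$, the ordering $(v_{M+1},\dots,v_n)$ is uniform among the admissible
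ones, and the colors of the regular pointers are independent of it and of each
other. Each such color equals $0$ with probability $a/(a+m)$, and each
$j\in[m]$ with probability $1/(a+m)$.
\end{lemma}

\begin{proof}
A feasible pair $(\pi,\xi)$ with a given skeleton is specified by an arbitrary
admissible ordering of $W$ and an arbitrary color in $\{0,\dots,m\}$ for each
regular pointer. Its probability is
\[
\frac{a^{\#\{\text{pointers of color }0\}}}{n!\,\prod_{t,i}Z_{t,i}(a)} .
\]
This does not depend on the ordering, and it factorizes over the colors.
\end{proof}

Let $p_v=\PP[v_n=v\mid H]$ for $v\in W$. Let $A(v)$ consist of $v$ and all
vertices reachable from $v$ by following pointers inside $W$.

\begin{lemma}\label{lem:last}
For every $v\in W$, we have $p_v\le|A(v)|/N$.
\end{lemma}

\begin{proof}
Write $A=A(v)$. An ordering of $W$ is determined by the orders it induces on $A$
and on $W\setminus A$, together with the word in $\{0,1\}^N$ whose ones mark the
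positions of $A$. Take an admissible ordering $\sigma$ ending in $v$, and take
$j\in[N]$. The word of $\sigma$ ends in a $1$. Remove this letter and reinsert it
at position $j$, keeping both induced orders. Call the resulting ordering
$\sigma'$.

For each $k$, the $k$th one of the new word has at most as many zeros before it
as the $k$th one of the old word. So a vertex of $A$ that precedes a vertex of
$W\setminus A$ in $\sigma$ also does so in $\sigma'$. Since no vertex of $A$
points into $W\setminus A$, it follows that $\sigma'$ is admissible.

Let $u\in A$ be the vertex at position $j$ in $\sigma'$. From $(\sigma',u)$ we
can read off $j$ and undo the move, so $(\sigma,j)\mapsto(\sigma',u)$ is
injective. Thus
\[
N\cdot\#\{\text{admissible orderings ending in }v\}
\le|A|\cdot\#\{\text{admissible orderings}\},
\]
and Lemma~\ref{lem:indep} gives the claim.
\end{proof}

\begin{lemma}\label{lem:paths}
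We have $\EE|A(v_n)|\le e^m$.
\end{lemma}

\begin{proof}
Condition on $\pi$. For $M<s<t$, the slots of $v_s$ have total weight $a+m$, so
$v_t$ points to $v_s$ with probability at most $m/(t-3)\le m/(M-1)$. Each element
of $A(v_n)$ equals $v_{t_k}$ for some sequence $n=t_0>t_1>\dots>t_k>M$ in which
$v_{t_{l-1}}$ points to $v_{t_l}$ for all $l\in[k]$. Pointers of different
vertices are independent, so
\[
\EE|A(v_n)|\le\sum_{k\ge0}\binom{N-1}{k}\Big(\frac m{M-1}\Big)^k
=\Big(1+\frac m{M-1}\Big)^{N-1}\le e^m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
A change at the last step affects only the pointers of $v_n$. The likelihood
ratio of $(\pi,\xi)$ is therefore $X_{v_n}$, where for $v\in W$ we define
\[
X_v=\prod_{i=1}^m\frac{Z_{n,i}(a)}{Z_{n,i}(a')}
\Big(\frac{a'}a\Big)^{\mathbf 1\{\xi(v,i)\text{ has color }0\}} .
\]
The ratio $Z_{n,i}(a)/Z_{n,i}(a')$ lies between $1$ and $a/a'$, so
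$0\le X_v\le B$. Each $X_v$ is a function of $Y$, and
$\PP[v_n=v\mid Y]=p_v$ by Lemma~\ref{lem:indep}. Hence the likelihood ratio of
$Y$ is
\[
L=\EE[X_{v_n}\mid Y]=\sum_{v\in W}p_vX_v .
\]
We bound the two terms in $\Var L=\EE\Var(L\mid H)+\Var\EE[L\mid H]$.

Given $H$, the $p_v$ are constants and the $X_v$ are independent, because $X_v$
involves only the colors of the pointers of $v$. By Lemmas~\ref{lem:last}
and~\ref{lem:paths},
\begin{equation}\label{eq:first}
\EE\Var(L\mid H)\le B^2\,\EE\sum_{v\in W}p_v^2=B^2\,\EE\,p_{v_n}
\le\frac{B^2\,\EE|A(v_n)|}N\le\frac{B^2e^m}N .
\end{equation}

Next put $\mu_v=\EE[X_v\mid H]$, so that
$\EE[L\mid H]=\sum_vp_v\mu_v=\EE[\mu_{v_n}\mid H]$. By Lemma~\ref{lem:indep},
there is a deterministic $\mu\in[0,B]$ such that $\mu_v=\mu$ whenever all
pointers of $v$ are regular. The $i$th pointer of $v_n$ fails to be regular with
probability $(2a+i-1)/Z_{n,i}(a)\le2/(n-3)\le2/N$. By Jensen's inequality and a
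union bound,
\begin{equation}\label{eq:second}
\Var\EE[L\mid H]\le\EE(\mu_{v_n}-\mu)^2\le\frac{2mB^2}N .
\end{equation}

Adding~\eqref{eq:first} and~\eqref{eq:second} gives $\Var L\le C^2/N$. Since
$\EE L=1$, data processing and the Cauchy--Schwarz inequality yield
\[
\TV(\QQ^M_{n,n},\QQ^M_{n,n-1})\le\tfrac12\,\EE|L-1|\le\tfrac12\sqrt{\Var L}
\le\frac C{2\sqrt N}.\qedhere
\]
\end{proof}

\section{Discussion and outlook}\label{sec:discussion}

The independence in Lemma~\ref{lem:indep} is what shortens the argument. It
replaces a concentration problem for a functional of the graph by the expectation
of $p_{v_n}$. Only the ancestors of one vertex enter this expectation, so we
never need to control degrees or connected components, and the sign of $\delta$
plays no role.

The proof does not require the shift to be constant after the changepoint. It
applies to any deterministic shifts $(\delta_t)_{t>\tau}$ with
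$R^{-1}\le(m+\delta_t)/a\le R$, with $B=R^m$, because consecutive laws in the
interpolation still differ at a single step. It does rely on the affine form of
the attachment rule, through the pointer construction. We do not address
nonlinear rules, which were proposed as a problem in~\cite{DGX}, or the limiting
power of the best test when $n-\tau_n\sim c\sqrt n$.

\begin{thebibliography}{99}

\bibitem{BBC}
S.~Banerjee, S.~Bhamidi and I.~Carmichael.
Fluctuation bounds for continuous time branching processes and evolution of
growing trees with a change point.
\emph{Ann. Appl. Probab.} 33, 2023.

\bibitem{BA}
A.-L.~Barab\'asi and R.~Albert.
Emergence of scaling in random networks.
\emph{Science} 286, 1999.

\bibitem{BBCH}
G.~Bet, K.~Bogerd, R.~M.~Castro and R.~van der Hofstad.
Detecting a late changepoint in the preferential attachment model.
\emph{Bernoulli} 32(3):1853--1879, 2026. arXiv:2310.02603.

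\bibitem{BJN}
S.~Bhamidi, J.~Jin and A.~Nobel.
Change point detection in network models: Preferential attachment and long range
dependence.
\emph{Ann. Appl. Probab.} 28, 2018.

\bibitem{BW}
A.~Bj\"orner and M.~L.~Wachs.
$q$-Hook length formulas for forests.
\emph{J. Combin. Theory Ser. A} 52, 1989.

\bibitem{CPP}
S.~H.~Chan, I.~Pak and G.~Panova.
Effective poset inequalities.
arXiv:2205.02798.

\bibitem{CX}
H.~Crane and M.~Xu.
Inference on the history of a randomly growing tree.
\emph{J. R. Stat. Soc. Ser. B} 83, 2021.

\bibitem{DGX}
H.~Du, S.~Gong and J.~Xu.
A proof of the changepoint detection threshold conjecture in preferential
attachment models.
\emph{Conference on Learning Theory}, PMLR 291:1559--1563, 2025.
Full version: arXiv:2502.00514.

\bibitem{ELMR}
G.~Even, R.~Levi, M.~Medina and A.~Ros\'en.
Sublinear random access generators for preferential attachment graphs.
arXiv:1602.06159.

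\bibitem{HP}
A.~Hammett and B.~Pittel.
On the likelihood of comparability in Bruhat order.
arXiv:math/0605490.

\bibitem{KNG}
I.~Kaddouri, Z.~Naulet and \'E.~Gassiat.
On the impossibility of detecting a late change-point in the preferential
attachment random graph model.
arXiv:2407.18685.

\bibitem{KR}
P.~L.~Krapivsky and S.~Redner.
Organization of growing random networks.
\emph{Phys. Rev. E} 63, 066123, 2001.

\bibitem{Kumar}
R.~Kumar, P.~Raghavan, S.~Rajagopalan, D.~Sivakumar, A.~Tomkins and E.~Upfal.
Stochastic models for the web graph.
\emph{Proc. 41st IEEE FOCS}, 2000.

\bibitem{LMS}
T.~{\L}uczak, A.~Magner and W.~Szpankowski.
Asymmetry and structural information in preferential attachment graphs.
\emph{Random Structures Algorithms} 55, 2019.

\end{thebibliography}

\end{document}
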